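\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title[The Erd\H{o}s--Tuza--Valtr conjecture]{The Erd\H{o}s--Tuza--Valtr conjecture up to a quasi-polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Tuza and Valtr conjectured that a planar set in general position with no $a$-cap, no $b$-cup and no convex $n$-gon has at most $\sum_{i=n-b}^{a-2}\binom{n-2}{i}$ points. The case $a=b=n$ is the Erd\H{o}s--Szekeres conjecture, which is now known up to a polynomial factor. For other parameters, such as $a=n/4$ and $b=n$, the known upper bounds exceed the conjectured value by an exponential factor.

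We prove the Erd\H{o}s--Tuza--Valtr conjecture up to a factor $2^{O(\log^3 n)}$, uniformly in all three parameters. In particular, the conjecture predicts the correct exponential growth rate throughout its range.
\end{abstract}

\maketitle

\section{Introduction}

A finite planar set is in \emph{general position} if it has no three collinear points and no two points on a vertical line. An \emph{$n$-gon} is a set of $n$ points in convex position. We write $\log$ for the logarithm to base two.

\begin{definition}
For $n\ge3$, let $N(n)$ be the largest size of a set in general position that contains no $n$-gon.
\end{definition}

\begin{conjecture}[Erd\H{o}s--Szekeres \cite{ES35,ES60}]\label{conj:es}
$N(n)=2^{n-2}$ for every $n\ge3$.
\end{conjecture}

Erd\H{o}s and Szekeres proved that $2^{n-2}\le N(n)\le\binom{2n-4}{n-2}$. The exponential growth rate was found by Suk \cite{Suk}, who showed that $N(n)=2^{n+o(n)}$. The error term in the exponent was reduced to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach and Tardos \cite{HMPT}, and to $O(n^{1/3})$ by Hu, Shao and Shen \cite{HSS}. A recent preprint \cite{poly} gives $N(n)\le n^{O(1)}2^n$.

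Our subject is the three-parameter form of the problem.

\begin{definition}
An \emph{$a$-cap} (resp.\ \emph{$a$-cup}) is a sequence of $a$ points, listed from left to right, in which the slopes between consecutive points decrease (resp.\ increase).
\end{definition}

\begin{definition}
A \emph{triplet} is a tuple $(n,a,b)$ of integers with $2\le a,b\le n\le a+b-2$. Let $N(n,a,b)$ be the largest size of a set in general position with no $n$-gon, no $a$-cap and no $b$-cup, and put
\[
M(n,a,b)=\sum_{i=n-b}^{a-2}\binom{n-2}{i}.
\]
\end{definition}

\begin{conjecture}[Erd\H{o}s--Tuza--Valtr \cite{ETV}]\label{conj:etv}
$N(n,a,b)=M(n,a,b)$ for every triplet.
\end{conjecture}

It is shown in \cite{ETV} that $N(n,a,b)\ge M(n,a,b)$, and that Conjectures \ref{conj:es} and \ref{conj:etv} are equivalent. The cups--caps theorem \cite{ES35} gives $N(n,a,b)\le\binom{a+b-4}{a-2}$, which settles the triplets with $a+b\le n+3$. Baek \cite{Baek} settled the triplets $(n,4,n)$. Baek and Balko \cite{BB} proved a relaxation in which the upper and lower chains of the polygon need to share only one endpoint.

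Although the two conjectures are equivalent, an estimate for $N(n)$ says little about a triplet for which $M(n,a,b)$ is much smaller than $2^n$. For example, take $a=n/4$ and $b=n$. The conjectured value is about $2^{0.811n}$, the cups--caps theorem gives about $2^{0.902n}$, and the bounds on $N(n)$ give about $2^n$. We reduce the gap to a quasi-polynomial factor for all triplets at once.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $C$ such that every triplet with $n\ge3$ satisfies
\[
M(n,a,b)\le N(n,a,b)\le 2^{C\log^3 n}\,M(n,a,b).
\]
\end{theorem}

Let $h(x)=-x\log x-(1-x)\log(1-x)$. The standard estimates for sums of binomial coefficients give the following off-diagonal version of Suk's theorem.

\begin{corollary}
Fix $\alpha,\beta\in(0,1]$ with $\alpha+\beta>1$. As $n\to\infty$,
\[
\log N(n,\lfloor\alpha n\rfloor,\lfloor\beta n\rfloor)=h\bigl(\min\{\alpha,\beta,\tfrac12\}\bigr)\,n+O(\log^3n).
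\]
\end{corollary}

We do not prove either conjecture exactly. Moreover, when $a$ and $b$ are both at least $n/2$, the bound of \cite{poly} is stronger than ours. The new content of Theorem \ref{thm:main} lies in the remaining triplets. To our knowledge, even the exponential growth rate had not been established when $\min\{\alpha,\beta\}<1/2$. Our proof does not use \cite{poly}.

We start from the encoding of points by lattice paths, versions of which appear in \cite{MS,Baek,BB,HSS}. We take three ideas from Hu, Shao and Shen \cite{HSS}: joining chains across a vertical line (our Lemma \ref{lem:close} is a form of their geometric reduction theorem), shortening the paths in geometrically decreasing steps, and recording a path exactly on a few exceptional intervals. They pass to a subset in which all paths are close to each other, and this is the source of their term $n^{1/3}$. We instead colour the points so that only the points joined by chains of nearby paths have to be treated together.

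Section \ref{sec:label} sets up the lattice paths. Section \ref{sec:cover} finds the colouring, in which every connected component lacks long cups or lacks long caps (Theorem \ref{thm:cover}). Section \ref{sec:contract} shortens the paths of such a component in a way that can be approximately undone. Section \ref{sec:proof} iterates these two steps and proves Theorem \ref{thm:main}.

\section{Labelings and lattice paths}\label{sec:label}

Fix $n\ge3$ and a set $P$ in general position with no $n$-gon, and put $L=\lceil\log n\rceil\ge2$. We write $p<q$ if $p$ is to the left of $q$, and we call such a pair an \emph{edge} $pq$. A \emph{slope} is the slope of an edge of $P$. The \emph{length} of a cup or cap is its number of edges, so a single point has length $0$. The letters $A$ and $B$ always denote integers between $1$ and $n-2$.

\begin{definition}\label{def:label}
A \emph{labeling of type $(A,B)$} of a set $X\subseteq P$ gives each $p\in X$ a list of \emph{cup marks} $\sigma_p(1)<\dots<\sigma_p(B)$ and a list of \emph{cap marks} $\sigma'_p(1)<\dots<\sigma'_p(A)$. These are $A+B$ distinct real numbers, none of which is a slope. Let $u_p(\theta)$ and $v_p(\theta)$ count the cup marks and the cap marks of $p$ that are at most $\theta$. We require that every edge $pq$ of $X$, with slope $\theta$, satisfies
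\begin{equation}\label{eq:edge}
u_q(\theta)\ge u_p(\theta)+1\qquad\text{and}\qquad v_p(\theta)\ge v_q(\theta)+1.
\end{equation}
The \emph{gap} of this edge is $\max\{u_q(\theta)-u_p(\theta),\,v_p(\theta)-v_q(\theta)\}$.
\end{definition}

As $\theta$ increases, $(u_p(\theta),v_p(\theta))$ traces a lattice path $\pi_p$ from $(0,0)$ to $(B,A)$, with unit steps to the right and upwards. We compare lattice points coordinatewise. By \eqref{eq:edge}, the paths of two distinct points contain incomparable vertices, so \emph{distinct points have distinct paths}. In particular $|X|\le2^{2n}$. A labeling restricts to every subset.

\begin{remark}\label{rem:realize}
Let $\Theta$ be a finite set of reals containing all slopes. Suppose we have nondecreasing functions $u_p\colon\Theta\to\{0,\dots,B\}$ and $v_p\colon\Theta\to\{0,\dots,A\}$ that satisfy \eqref{eq:edge}. Placing marks in the intervals of $\mathbb R\setminus\Theta$ gives a labeling of type $(A,B)$ that agrees with these functions on $\Theta$.
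\end{remark}

\begin{lemma}\label{lem:exist}
If all caps of $X$ have length at most $A$ and all cups of $X$ have length at most $B$, then $X$ has a labeling of type $(A,B)$.
\end{lemma}

\begin{proof}
Consider the chains in $X$ whose slopes are all at most $\theta$. Let $u_p(\theta)$ be the largest length of such a cup ending at $p$, and let $v_p(\theta)$ be the largest length of such a cap starting at $p$. If $pq$ has slope $\theta$, then by general position it extends every such cup ending at $p$ and every such cap starting at $q$. This gives \eqref{eq:edge}, and Remark \ref{rem:realize} applies.
\end{proof}

\begin{lemma}\label{lem:chain}
In a labeled set, the following hold for every point $p$ and every real $\theta$.
\begin{enumerate}
\item A cup ending at $p$ with slopes at most $\theta$ has length at most $u_p(\theta)$. A cup starting at $p$ with slopes above $\theta$ has length at most $B-u_p(\theta)$.
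\item A cap starting at $p$ with slopes at most $\theta$ has length at most $v_p(\theta)$. A cap ending at $p$ with slopes above $\theta$ has length at most $A-v_p(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_0\cdots p_m$ have consecutive slopes $\theta_1,\dots,\theta_m$, where $m\ge1$. Apply \eqref{eq:edge} to each edge, and use the monotonicity of $u$ and $v$ between edges. For a cup this gives $u_{p_m}(\theta_m)\ge u_{p_0}(\theta_1)+m$, and for a cap it gives $v_{p_0}(\theta_1)\ge v_{p_m}(\theta_m)+m$. All four statements follow.
\end{proof}

\begin{definition}
Fix a type $(A,B)$ and positive integers $j,j'$. A set is \emph{cup-short} if it has no cup of length at least $B-j$, and \emph{cap-short} if it has no cap of length at least $A-j'$. It is \emph{short} if it is cup-short or cap-short.
\end{definition}

Subsets of short sets are short. Call a pair $(X,Y)$ of subsets of a labeled set \emph{separated} if some vertical line has $X$ strictly on its left and $Y$ strictly on its right. The next lemma is the only place where we use that $P$ has no $n$-gon.

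\begin{lemma}[cf.\ \cite{HSS}]\label{lem:close}
Assume that $A+B-2(j+j'+D)\ge n-1$. Let $(X,Y)$ be a separated pair in which every edge from $X$ to $Y$ has gap at most $D$. Then $X$ or $Y$ is a union of two short sets.
\end{lemma}

\begin{proof}
Call a cup \emph{long} if its length is at least $B-j$, and a cap \emph{long} if its length is at least $A-j'$. The points of $X$ that start no long cup in $X$ form a cup-short set, and those that start no long cap in $X$ form a cap-short set. So if the conclusion fails, some $s\in X$ starts both a long cup and a long cap in $X$. In the same way, some $t\in Y$ ends both a long cup and a long cap in $Y$.

The lower convex hull of the union of the two cups has an edge $pq$ with $p\in X$ and $q\in Y$. Let $\theta$ be its slope. On the left cup, the slopes before $p$ are below $\theta$ and the slopes after $p$ are above $\theta$. The same holds for $q$ on the right cup. Following the left cup to $p$, the edge $pq$, and the right cup from $q$, we obtain a cup from $s$ to $t$. By Lemma \ref{lem:chain}, the number of discarded edges is at most $(B-u_p(\theta))+u_q(\theta)\le B+D$. So this cup has length at least $B-2j-D+1$.

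Join the two caps in the same way along an edge $p'q'$ of the upper convex hull, with slope $\theta'$. This discards at most $v_{p'}(\theta')+(A-v_{q'}(\theta'))\le A+D$ edges. It gives a cap from $s$ to $t$ of length at least $A-2j'-D+1$.

A cup and a cap with the same two endpoints form a set in convex position whose size is the sum of their lengths. Here that sum is at least $A+B-2(j+j'+D)+2>n$, a contradiction.
\end{proof}

\section{Locally short sets}\label{sec:cover}

In this section we work inside a fixed labeled set of type $(A,B)$. We fix positive integers $j,j',d$ with
\begin{equation}\label{eq:room}
A+B-2\bigl(j+j'+(2L+1)d\bigr)\ge n-1.
\end{equation}

\begin{definition}
For a lattice path $\pi$ from $(0,0)$ to $(B,A)$, let $\row_\pi(l)$ be the second coordinate of its $l$th horizontal step, and let $\col_\pi(l)$ be the first coordinate of its $l$th vertical step. Define a metric by
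\[
\dist(\pi,\pi')=\max\Bigl\{\max_{1\le l\le B}|\row_\pi(l)-\row_{\pi'}(l)|,\ \max_{1\le l\le A}|\col_\pi(l)-\col_{\pi'}(l)|\Bigr\}.
\]
We write $\row_p$, $\col_p$ and $\dist(p,q)$ for the values on the paths of $p$ and $q$.

The \emph{components} of a set $Z$ are the connected components of the graph on $Z$ that joins points at distance at most $d$. We call $Z$ \emph{locally short} if all its components are short.
\end{definition}

Subsets of locally short sets are locally short. A union of two locally short sets is locally short if every point of one is at distance more than $d$ from every point of the other. The goal of the section is the following.

\begin{theorem}\label{thm:cover}
If \eqref{eq:room} holds, then the labeled set can be partitioned into at most $8n^5(4n)^{2L}+1$ locally short sets.
\end{theorem}

To use Lemma \ref{lem:close}, we have to control the gaps of all edges between two sets. It suffices to know where on the paths these edges act.

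\begin{definition}
Let $pq$ be an edge of slope $\theta$. An integer $l$ is a \emph{cup index} of $pq$ if $u_p(\theta)<l\le u_q(\theta)$, and a \emph{cap index} of $pq$ if $v_q(\theta)<l\le v_p(\theta)$.

A separated pair $(X,Y)$ has \emph{level at most $\tau$} if there are integer intervals $I=[l_1,l_2]\subseteq[1,B]$ and $J=[l_1',l_2']\subseteq[1,A]$, and nonnegative integers $\tau_1,\tau_2$ with $\tau_1+\tau_2=\tau$, such that
\begin{itemize}
\item $l_2-l_1\le2^{\tau_1}$ and $l_2'-l_1'\le2^{\tau_2}$, and
\item every edge from $X$ to $Y$ has a cup index in $I$ and a cap index in $J$.
\end{itemize}
\end{definition}

By \eqref{eq:edge}, every edge has indices of both kinds, so every separated pair has level at most $2L$.

\begin{lemma}\label{lem:index}
If $l$ is a cup index and $l'$ is a cap index of $pq$, then the gap of $pq$ is at most $\max\{\row_p(l)-\row_q(l),\ \col_q(l')-\col_p(l')\}$.
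\end{lemma}

\begin{proof}
Let $\theta$ be the slope of $pq$. At $\theta$, the path of $q$ has made its $l$th horizontal step and the path of $p$ has not. Hence $v_p(\theta)\le\row_p(l)$ and $v_q(\theta)\ge\row_q(l)$. Similarly $u_q(\theta)\le\col_q(l')$ and $u_p(\theta)\ge\col_p(l')$.
\end{proof}

The next lemma halves the two sets so that the level drops on both diagonal pairs.

\begin{lemma}\label{lem:split}
Let $(X,Y)$ have level at most $\tau\ge1$, and let $|X\cup Y|\le2^i$ with $i\ge1$. Then $X\cup Y$ can be partitioned into sets $S^-$ and $S^+$ of size at most $2^{i-1}$ such that both
\[
(X\cap S^-,\,Y\cap S^+)\qquad\text{and}\qquad(X\cap S^+,\,Y\cap S^-)
\]
have level at most $\tau-1$.
\end{lemma}

\begin{proof}
Suppose that $\tau_1\ge1$, and put $m=\lfloor(l_1+l_2)/2\rfloor$. Translate so that the separating line is the $y$-axis. For a point $p=(x_p,y_p)$ of $X\cup Y$, draw the line through $p$ with slope $\sigma_p(m)$. It meets the $y$-axis at height $\eta_p=y_p-\sigma_p(m)x_p$. Sort the points by $\eta$, breaking ties arbitrarily, and let $S^-$ and $S^+$ be the lower and upper halves.

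For $p\in X$ and $q\in Y$, the slope of $pq$ is
\[
\theta=\frac{\eta_q-\eta_p}{|x_p|+x_q}+\frac{|x_p|\,\sigma_p(m)+x_q\,\sigma_q(m)}{|x_p|+x_q}.
\]
The second term is a weighted average of the two marks. Let $l\in I$ be a cup index of $pq$.

If $\eta_p\le\eta_q$, then $\theta$ is at least the smaller mark. So one of $u_p(\theta)$ and $u_q(\theta)$ is at least $m$, and \eqref{eq:edge} gives $u_q(\theta)\ge m$. Therefore $\max\{l,m\}$ is a cup index of $pq$ in $[m,l_2]$.

If $\eta_p\ge\eta_q$, then $\theta$ is below the larger mark, since marks are not slopes. So one of $u_p(\theta)$ and $u_q(\theta)$ is less than $m$, and \eqref{eq:edge} gives $u_p(\theta)<m$. Therefore $\min\{l,m\}$ is a cup index of $pq$ in $[l_1,m]$.

In both cases we have replaced $I$ by one of its halves, as required. If $\tau_1=0$, then $\tau_2\ge1$, and we halve $J$ in the same way using the cap marks. Here $\eta_p\le\eta_q$ gives $v_p(\theta)\ge m$, and $\eta_p\ge\eta_q$ gives $v_q(\theta)<m$.
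\end{proof}

Say that a family of sets \emph{covers} an edge if its union contains an endpoint of the edge. Put $T_\tau=4n^4(4n)^\tau$.

\begin{lemma}\label{lem:cover}
Let $(X,Y)$ have level at most $\tau$, where $0\le\tau\le2L$, and put $D=(2L+1-\tau)d$. Then the edges $pq$ from $X$ to $Y$ with $\dist(p,q)\le D$ can be covered by at most $T_\tau$ locally short subsets of $X\cup Y$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. If $\tau=0$, then $I$ and $J$ have at most two elements each. Divide $X$ into at most $n^4$ classes according to the values $\row_p(l)$ for $l\in I$ and $\col_p(l')$ for $l'\in J$. Divide $Y$ in the same way. For each class that is a union of two short sets, take two such sets. This gives at most $4n^4$ short sets.

Suppose that $p\in X$, $q\in Y$ and $\dist(p,q)\le D$. By Lemma \ref{lem:index}, every edge from the class of $p$ to the class of $q$ has gap at most $D$. By \eqref{eq:room} and Lemma \ref{lem:close}, one of these two classes was taken. So $pq$ is covered.

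Now let $\tau\ge1$. We show by a second induction, on $i$, that $2iT_{\tau-1}$ sets suffice whenever $|X\cup Y|\le2^i$. Taking $i=2n$ then proves the lemma. For $i=0$ there are no edges.

For $i\ge1$, take $S^-$ and $S^+$ from Lemma \ref{lem:split}. Call an edge from $X$ to $Y$ \emph{diagonal} if it has one endpoint in each of $S^-$ and $S^+$. By the first induction, $2T_{\tau-1}$ locally short sets cover all diagonal edges whose endpoints are at distance at most $D+d$.

Call an edge $pq$ from $X$ to $Y$ \emph{remaining} if $\dist(p,q)\le D$ and these sets do not cover it. A remaining edge lies inside $S^-$ or inside $S^+$. Let $R^-$ and $R^+$ be the sets of endpoints of the remaining edges inside $S^-$ and $S^+$ respectively. We claim that
\begin{equation}\label{eq:far}
\dist(z,z')>d\qquad\text{for all }z\in R^-\text{ and }z'\in R^+.
\end{equation}
Suppose that $\dist(z,z')\le d$. If $z$ and $z'$ are on opposite sides of the separating line, they form an uncovered diagonal edge, which is impossible. Otherwise, let $z''\in R^+$ be the other endpoint of a remaining edge at $z'$. Then $z$ and $z''$ form an uncovered diagonal edge with $\dist(z,z'')\le d+D$, which is again impossible. This proves \eqref{eq:far}.

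By the second induction, the remaining edges inside $R^-$ are covered by at most $2(i-1)T_{\tau-1}$ locally short subsets of $R^-$. The same holds for $R^+$. By \eqref{eq:far}, we can unite these sets in pairs, one from each side, and the unions are locally short. In total we have used at most $2iT_{\tau-1}$ sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We show that a subset of size at most $2^i$ is a union of at most $iT_{2L}+1$ locally short sets. The theorem follows by taking $i=2n$ and removing overlaps.

A single point is short, since \eqref{eq:room} gives $B-j\ge1$ or $A-j'\ge1$. This settles $i=0$. For $i\ge1$, cut the subset by a vertical line into two parts of size at most $2^{i-1}$. By Lemma \ref{lem:cover} with $\tau=2L$, we can remove $T_{2L}$ locally short sets so that all remaining pairs on opposite sides are at distance more than $d$. Apply induction to what remains on each side, and unite the resulting sets in pairs.
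\end{proof}

\section{Contracting the paths}\label{sec:contract}

A short set has a labeling of a smaller type. However, different components will be relabeled independently, and their new paths might coincide. In this section we show how to rule this out by storing a little extra information.

\begin{definition}
A \emph{record} is a sequence $W=(W_1,\dots,W_r)$ of lattice points. For a lattice point $V$, let $i(V)$ be the number of $l$ with $W_l\le V$. A path $\pi'$ is a \emph{horizontal $m$-contraction of $\pi$ along $W$} if
\begin{itemize}
\item $\pi$ passes through $W_1,\dots,W_r$, and
\item for each vertex $V$ of $\pi$, there is an integer $\delta$ with $i(V)m\le\delta\le(i(V)+1)m$ such that $V-(\delta,0)$ is a vertex of $\pi'$.
\end{itemize}
A \emph{vertical $m$-contraction} is defined in the same way with $V-(0,\delta)$.
\end{definition}

\begin{lemma}\label{lem:contract}
Let $r$ and $m$ be positive integers, and let $Z$ be a nonempty labeled set of type $(A,B)$ with no cup of length at least $B-rm$. We can assign a record of $r$ points to each element of $Z$ so that the following holds. The points with a given record $W$ have a labeling of type $(A,B-rm)$ in which each new path is a horizontal $m$-contraction of the old path along $W$.

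If instead $Z$ has no cap of length at least $A-rm$, the same holds with type $(A-rm,B)$ and vertical contractions.
\end{lemma}

\begin{proof}
Let $w_p(\theta)$ be the largest length of a cup in $Z$ ending at $p$ with slopes at most $\theta$. Then $w_p\le B-rm-1$, and $w_q(\theta)\ge w_p(\theta)+1$ for every edge $pq$ of $Z$ with slope $\theta$. By Lemma \ref{lem:chain}, the \emph{deficit} $\delta_p=u_p-w_p$ is nonnegative.

The deficit is $0$ for very negative $\theta$ and at least $rm+1$ for large $\theta$. It increases only at the cup marks of $p$, and by one at a time. So for $1\le l\le r$ there is a first value $\theta_{p,l}$ at which it equals $lm+1$, and this value is a cup mark. Give $p$ the record formed by the vertices
\[
W_l=\bigl(u_p(\theta_{p,l}),\,v_p(\theta_{p,l})\bigr),\qquad 1\le l\le r.
\]

Now consider the points with one fixed record $W$, and let $e_l$ be the first coordinate of $W_l$. For each such point $p$,
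\begin{equation}\label{eq:passage}
w_p(\theta_{p,l})=e_l-lm-1.
\end{equation}
Let $i_p(\theta)$ be the number of $l$ with $\theta_{p,l}\le\theta$. It equals the number of $l$ with $e_l\le u_p(\theta)$, and it equals $i(V)$ for the vertex $V=(u_p(\theta),v_p(\theta))$. Put
\[
u^*_p=\min\{w_p,\ u_p-i_pm\},\qquad \tilde u_p=\max\{u^*_p,\ u_p-rm\}.
\]

We check that $u^*_p$ is nonnegative and nondecreasing. It is nonnegative because $e_l>lm$. On an interval where $i_p$ is constant, it is the minimum of two nondecreasing functions. At $\theta_{p,l}$ it equals $w_p(\theta_{p,l})$ by \eqref{eq:passage}, and this is at least every earlier value.

Next, let $pq$ be an edge of slope $\theta$ between two points with record $W$. We claim that $u^*_q(\theta)\ge u^*_p(\theta)+1$. We already have $w_q(\theta)\ge u^*_p(\theta)+1$. Put $l=i_q(\theta)$, and note that $l\ge i_p(\theta)$ by \eqref{eq:edge}. If $l=i_p(\theta)$, then $u_q(\theta)-lm\ge u^*_p(\theta)+1$ by \eqref{eq:edge}. If $l>i_p(\theta)$, then $\theta<\theta_{p,l}$, so \eqref{eq:passage} gives
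\[
u^*_p(\theta)+1\le w_p(\theta_{p,l})+1=e_l-lm\le u_q(\theta)-lm.
\]
This proves the claim.

It follows that the functions $\tilde u_p$ are nondecreasing, take values in $\{0,\dots,B-rm\}$, and satisfy \eqref{eq:edge} together with the $v_p$. Moreover,
\[
u_p-\tilde u_p=\min\{\max\{\delta_p,\,i_pm\},\ rm\}.
\]
This lies between $i_pm$ and $(i_p+1)m$, because $\delta_p\le(i_p+1)m$ whenever $i_p<r$. Finally, apply Remark \ref{rem:realize} to $\tilde u_p$ and $v_p$. Choose $\Theta$ to contain all slopes and, for every vertex of every old path, a value at which that vertex is attained. The resulting paths are the required contractions.

For caps, let $w_p(\theta)$ be the largest length of a cap in $Z$ starting at $p$ with slopes at most $\theta$. The same proof applies after exchanging $u$ with $v$ and exchanging the two ends of each edge.
\end{proof}

Horizontal and vertical steps will not be equally frequent, so we measure the effect of a contraction with a weight. Fix a real number $\gamma$ with $0<\gamma\le1/2$.

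\begin{definition}
For two paths $\pi$ and $\pi'$, let $\sep(\pi,\pi')$ be the maximum of
\[
\min\{|u-u'|,\ \gamma|v-v'|\}
\]
over all incomparable vertices $(u,v)$ of $\pi$ and $(u',v')$ of $\pi'$. If there are none, put $\sep(\pi,\pi')=0$.
\end{definition}

\begin{lemma}\label{lem:undo}
If $\pi_1'$ and $\pi_2'$ are horizontal $m$-contractions of $\pi_1$ and $\pi_2$ along the same record, then $\sep(\pi_1,\pi_2)\le\sep(\pi_1',\pi_2')+m$. For vertical $m$-contractions, the same holds with $\gamma m$ in place of the last term.
\end{lemma}

\begin{proof}
Consider the horizontal case. We may assume that $\sep(\pi_1,\pi_2)>m$. Let $V_1$ and $V_2$ be incomparable vertices that attain it. Both paths pass through every $W_l$, and no $W_l$ can lie between two incomparable points. Hence $i(V_1)=i(V_2)$, and the two vertices are shifted left by amounts that differ by at most $m$. The shifted vertices are still incomparable. Their vertical distance is unchanged, and their horizontal distance has decreased by at most $m$. The vertical case is the same.
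\end{proof}

Two paths with small $\sep$ can have large $\dist$ if they make long runs in one direction. We handle these runs separately.

\begin{definition}
Let $\varepsilon\ge1$ and $\beta=\lceil8\varepsilon/\gamma\rceil$. Starting at the origin, cut a path into \emph{blocks} of $\beta$ consecutive steps, ignoring an incomplete last block. A block is \emph{bad} if it has at most $\varepsilon$ horizontal steps or at most $\varepsilon/\gamma$ vertical steps. The \emph{signature} of the path is the set of vertices at which its bad blocks begin.
\end{definition}

\begin{lemma}\label{lem:signature}
If two paths from $(0,0)$ to $(B,A)$ have the same signature and satisfy $\sep(\pi,\pi')\le\varepsilon$, then $\dist(\pi,\pi')\le4\beta$.
\end{lemma}

\begin{proof}
Call $u+v$ the \emph{rank} of $(u,v)$. Let $V=(u,v)$ on $\pi$ and $V'=(u',v')$ on $\pi'$ be incomparable. We first show that their ranks differ by less than $3\beta$. Otherwise, by symmetry, we may assume that the rank of $V'$ is larger by at least $3\beta$. Then two consecutive blocks of $\pi$ lie between the two ranks.

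If the first of these blocks is bad, its initial vertex lies on both paths. This gives $V\le V'$, a contradiction. So the block is not bad, and its last vertex $(u'',v'')$ satisfies
\[
u''>u+\varepsilon,\qquad v''>v+\varepsilon/\gamma,\qquad u'+v'\ge u''+v''+\beta.
\]
If $u'<u$, then $u''-u'>\varepsilon$ and $v'-v''>\beta$. If $v'<v$, then $v''-v'>\varepsilon/\gamma$ and $u'-u''>\beta$. Either way, $(u'',v'')$ and $V'$ show that $\sep(\pi,\pi')>\varepsilon$, a contradiction.

Thus $|u-u'|$ and $|v-v'|$ differ by less than $3\beta$. One of them is at most $\varepsilon/\gamma\le\beta$, so both are less than $4\beta$. Finally, if $\row_\pi(l)>\row_{\pi'}(l)$, then $(l-1,\row_\pi(l))$ and $(l,\row_{\pi'}(l))$ are incomparable vertices of the two paths. So the difference of the rows is less than $4\beta$. The other differences in the definition of $\dist$ are bounded in the same way.
\end{proof}

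\begin{lemma}\label{lem:bad}
If the steps of a block are independent and each is horizontal with probability $\gamma$, then the block is bad with probability at most $e^{-\varepsilon}$.
\end{lemma}

\begin{proof}
The expected number of horizontal steps is at least $8\varepsilon$. The expected number of vertical steps is at least $4\varepsilon/\gamma\ge8\varepsilon$. So in a bad block, one of the two counts is at most a quarter of its mean $\mu\ge8\varepsilon$. By Chernoff's inequality, each of these events has probability at most $e^{-9\mu/32}\le e^{-2\varepsilon}$. Finally, $2e^{-2\varepsilon}\le e^{-\varepsilon}$.
\end{proof}

\section{The main theorem}\label{sec:proof}

The lower bound in Theorem \ref{thm:main} is the construction of \cite{ETV}, so we only prove the upper bound. Let $P$ have no $n$-gon, no $a$-cap and no $b$-cup. Both $N(n,a,b)$ and $M(n,a,b)$ are symmetric in $a$ and $b$, so we assume that $a\ge b$. If $b=2$, then $|P|\le1$, so we also assume that $b\ge3$.

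Put $k=n-1$, and define
\[
\gamma=\min\Bigl\{\frac{b-2}{k},\,\frac12\Bigr\},\qquad
\omega=\ln\frac1\gamma,\qquad
\omega'=\ln\frac1{1-\gamma},\qquad
H=k\bigl(\gamma\omega+(1-\gamma)\omega'\bigr).
\]
Note that $\omega\ge\ln2$ and $\gamma\le\omega'\le2\gamma$.

\begin{lemma}\label{lem:target}
We have $e^H\le2n\,M(n,a,b)$.
\end{lemma}

\begin{proof}
If $\gamma<1/2$, then $\gamma k=b-2$. The term $i=n-b$ of the sum is
\[
\binom{k-1}{b-2}=(1-\gamma)\binom{k}{\gamma k}\ge\frac{e^H}{2(k+1)}.
\]
If $\gamma=1/2$, then $a-2\ge b-2\ge k/2$. The sum then contains a middle term, which is at least $2^{k-1}/k$, and $e^H=2^k$.
\end{proof}

\begin{definition}
The \emph{excess} of a type $(A,B)$ is $\Lambda=B\omega+A\omega'-H$.
\end{definition}

For every type with $B\le b-2$, we have
\begin{equation}\label{eq:excess}
\Lambda=(B-\gamma k)(\omega-\omega')+(A+B-k)\omega'\le(A+B-k)\omega',
\end{equation}
because either $B\le\gamma k$ and $\omega\ge\omega'$, or $\omega=\omega'$.

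Take $A+B$ independent steps, each horizontal with probability $\gamma$. Every path from $(0,0)$ to $(B,A)$ occurs with probability $e^{-H-\Lambda}$. So there are at most $e^{H+\Lambda}$ such paths. Our aim is to bring the excess below
\[
\Lambda_*=10^5L^2.
\]
For a type with $B\le b-2$ and excess $\Lambda\ge\Lambda_*$, we use the parameters
\begin{gather*}
\varepsilon=\frac{\Lambda}{1000L},\qquad \beta=\Bigl\lceil\frac{8\varepsilon}{\gamma}\Bigr\rceil,\qquad d=4\beta,\qquad r=4000L,\\
m=\Bigl\lfloor\frac{\Lambda}{16r}\Bigr\rfloor,\qquad m'=\Bigl\lfloor\frac{\Lambda}{16r\gamma}\Bigr\rfloor,\qquad j=rm,\qquad j'=rm'.
\end{gather*}
Call a path \emph{irregular} if it has at least $2000L$ bad blocks.

\begin{lemma}\label{lem:parameters}
These parameters have the following properties.
\begin{enumerate}
\item Inequality \eqref{eq:room} holds.
\item Replacing $(A,B)$ by $(A,B-j)$ or by $(A-j',B)$ makes the excess at most $0.98\Lambda$.
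\item Both $m$ and $\gamma m'$ are at most $\varepsilon/64$.
\item At most $e^H$ paths from $(0,0)$ to $(B,A)$ are irregular.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varepsilon\ge100L$ and $\Lambda/(16r)\ge1$. Hence
\[
\frac{\Lambda}{32}\le j\le\frac{\Lambda}{16},\qquad
\frac{\Lambda}{32\gamma}\le j'\le\frac{\Lambda}{16\gamma},\qquad
(2L+1)d\le3L\cdot\frac{36\varepsilon}{\gamma}\le\frac{\Lambda}{8\gamma}.
\]
Together with \eqref{eq:excess}, this gives
\[
2\bigl(j+j'+(2L+1)d\bigr)\le\frac{\Lambda}{2\gamma}\le\frac{\Lambda}{\omega'}\le A+B-k,
\]
which is (1). For (2), the excess drops by $j\omega\ge\Lambda\ln2/32$ or by $j'\omega'\ge\Lambda/32$, and both exceed $\Lambda/50$. Item (3) holds because $\Lambda/(16r)=\varepsilon/64$.

For (4), a path has at most $2n\le e^{\varepsilon/2}$ blocks, and the blocks of the random path are independent. By Lemma \ref{lem:bad}, the random path has at least $2000L$ bad blocks with probability at most
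\[
(2ne^{-\varepsilon})^{2000L}\le e^{-1000L\varepsilon}=e^{-\Lambda}.
\]
Each path ending at $(B,A)$ has probability $e^{-H-\Lambda}$, so (4) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proceed in rounds. In each round, the points that have not yet stopped are divided into \emph{groups}, and each group has its own labeling. In round $0$ the only group is $P$, with a labeling of type $(a-2,b-2)$ from Lemma \ref{lem:exist}. A group of type $(A,B)$ and excess $\Lambda$ is processed as follows.

\begin{enumerate}
\item If $\Lambda<\Lambda_*$, all its points stop. Otherwise, the points with irregular paths stop.
\item Divide the other points into classes according to the signatures of their paths.
\item Apply Theorem \ref{thm:cover} to each class. This colours the class with at most $8n^5(4n)^{2L}+1$ colours so that each colour is locally short.
\item Take each component of each colour of each class. If it is cup-short, apply Lemma \ref{lem:contract} with $r$ and $m$ and call its \emph{direction} horizontal. Otherwise it is cap-short, and we apply the lemma with $r$ and $m'$ and call its direction vertical. The points of the component with a given record form a group of the next round, with their new labeling.
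\end{enumerate}

A point that does not stop receives a \emph{tag} consisting of its signature, colour, direction and record. The tag does not say which component the point belongs to. The \emph{history} of a point is the sequence of its tags, and its \emph{final path} is its path in the round in which it stops. The history determines the type, and hence all parameters, of the point's group in every round.

We claim the following.
\begin{itemize}
\item[($\ast$)] Two distinct points cannot have both the same history and the same final path.
\end{itemize}

Suppose that $p\ne q$ do, and that they stop in round $T$. Write $\pi_p^t$ and $\pi_q^t$ for their paths in round $t$, and $\varepsilon_t$ for the value of $\varepsilon$ in a round $t<T$. The two points share a group in round $0$. They do not share a group in round $T$, since the paths in a group are distinct. So there is a round $t<T$ in which they share a group, but after which they do not.

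In round $t$ they have the same signature, colour and record. They must therefore lie in different components, so $\dist(\pi_p^t,\pi_q^t)>d=4\beta$. By Lemma \ref{lem:signature},
\begin{equation}\label{eq:apart}
\sep(\pi_p^t,\pi_q^t)>\varepsilon_t.
\end{equation}
On the other hand, in each of the rounds $t,\dots,T-1$, the two paths are contracted in the same direction along the same record. Since $\sep(\pi_p^T,\pi_q^T)=0$, Lemma \ref{lem:undo} and items (2) and (3) of Lemma \ref{lem:parameters} give
\[
\sep(\pi_p^t,\pi_q^t)\le\sum_{s=t}^{T-1}\frac{\varepsilon_s}{64}\le\frac{\varepsilon_t}{64}\sum_{s\ge0}0.98^s=\frac{50}{64}\,\varepsilon_t.
\]
This contradicts \eqref{eq:apart} and proves ($\ast$).

It remains to count. By \eqref{eq:excess}, the excess in round $0$ is at most $n$. So by item (2) of Lemma \ref{lem:parameters}, every point stops within $O(L)$ rounds. All vertices lie in a grid of at most $n^2$ points. In each round there are therefore at most $n^{4000L}$ signatures, $8n^5(4n)^{2L}+1$ colours, two directions and $n^{2r}$ records. This gives $2^{O(L^2)}$ possible tags and $2^{O(L^3)}$ possible histories.

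Fix a history, and let $\Lambda$ be the excess of the last type it determines. If $\Lambda<\Lambda_*$, there are at most $e^{H+\Lambda_*}$ possible final paths. Otherwise the final path is irregular, and there are at most $e^H$ possibilities by item (4) of Lemma \ref{lem:parameters}. By ($\ast$) and Lemma \ref{lem:target},
\[
|P|\le2^{O(L^3)}e^{H+\Lambda_*}\le2^{O(L^3)}M(n,a,b).\qedhere
\]
\end{proof}

We close with a question about the combinatorial model of \cite{Baek}. There, the triples of a linearly ordered set are declared to be caps or cups arbitrarily, and a longer cap or cup is a sequence all of whose consecutive triples are of that kind. A \emph{weak $n$-gon} is a cap and a cup with common endpoints and $n$ edges in total. Baek and Balko \cite{BB} showed that the exact analogue of Conjecture \ref{conj:es} fails in this model. We expect the approximate statement to survive.

\begin{conjecture}
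For every triplet, a configuration in this model with no weak $n$-gon, no $a$-cap and no $b$-cup has at most $2^{(\log n)^{O(1)}}M(n,a,b)$ elements.
\end{conjecture}

Our proof does not give this. It uses actual slopes throughout, and the ordering of the points in Lemma \ref{lem:split} has no evident substitute for an arbitrary colouring of triples.

\begin{thebibliography}{99}

\bibitem{Baek} J.~Baek, \emph{On the Erd\H{o}s--Tuza--Valtr conjecture}, arXiv:2206.04260 (2022).

\bibitem{BB} J.~Baek and M.~Balko, \emph{The Erd\H{o}s--Szekeres conjecture revisited}, 41st International Symposium on Computational Geometry, LIPIcs 332 (2025), Article 13.

\bibitem{ES35} P.~Erd\H{o}s and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.

\bibitem{ES60} P.~Erd\H{o}s and G.~Szekeres, \emph{On some extremum problems in elementary geometry}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 3--4 (1960--61), 53--62.

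\bibitem{ETV} P.~Erd\H{o}s, Zs.~Tuza and P.~Valtr, \emph{Ramsey-remainder}, European J. Combin. 17 (1996), 519--532.

\bibitem{HMPT} A.~F.~Holmsen, H.~N.~Mojarrad, J.~Pach and G.~Tardos, \emph{Two extensions of the Erd\H{o}s--Szekeres problem}, J. Eur. Math. Soc. 22 (2020), 3981--3995.

\bibitem{HSS} Y.~Hu, G.~Shao and G.~Shen, \emph{A new upper bound for the Erd\H{o}s--Szekeres conjecture}, arXiv:2611.29344 (2026).

\bibitem{MS} G.~Moshkovitz and A.~Shapira, \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem}, Adv. Math. 262 (2014), 1107--1129.

\bibitem{Suk} A.~Suk, \emph{On the Erd\H{o}s--Szekeres convex polygon problem}, J. Amer. Math. Soc. 30 (2017), 1047--1053.

\bibitem{poly} \emph{The Erd\H{o}s--Szekeres conjecture up to a polynomial factor}, arXiv:2612.37321 (2026).

\end{thebibliography}

\end{document}
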